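\documentclass[pra,twocolumn,amsfonts,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}

\newcommand{\para}[1]{\medskip{\em #1}\/.---}
\newcommand{\eref}[1]{Eq.~\eqref{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sgm}{\sigma^{\rm ss}}
\newcommand{\pss}{p^{\rm ss}}
\newcommand{\lR}{\lambda_{\rm R}}
\newcommand{\lI}{\lambda_{\rm I}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cE}{{\cal E}}
\newcommand{\RT}{R^{\mathsf T}}
\newcommand{\A}{{\rm A}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Second largest eigenvalue bounds stationary entropy production\\ up to an optimal trapping factor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Oberreiter {\it et al}.\ conjectured that an oscillation with coherent number $\cN$, read from the second largest eigenvalue of a transition rate matrix, costs at least $4\pi^2\cN$ of entropy per period.
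Shiraishi recently showed that the cost can be arbitrarily small.
We determine what replaces the conjectured value.
Every finite Markov jump process pays at least $[4\pi^2\cN-O(\sqrt{\ln\cN})]/\beta$ at large $\cN$, where the trapping factor $\beta\geq1$ is a super-Poincar\'e constant of its equilibrium counterpart.
An explicit model shows that the leading term is optimal for every $\beta$.
At any fixed complex eigenvalue, the minimal cost is of order $1/\beta$.
Normal transition rate matrices have $\beta=1$, so the conjecture is asymptotically correct for them, although we show that even they can violate it at every coherent number.
\end{abstract}

\maketitle

\para{Introduction}
A stochastic system held away from equilibrium produces entropy at a steady rate, which measures how strongly its dynamics breaks time-reversal symmetry~\cite{Sei12,Shibook}.
This rate also limits what the system can do.
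It constrains the precision of currents~\cite{BS15,Ging16}, and analogous relations constrain the power of heat engines~\cite{SST16} and the speed of state transformations~\cite{SFS18}.

Biochemical clocks raise the same question for sustained oscillations~\cite{Cao15,BS17}.
Oberreiter, Seifert, and Barato~\cite{OSB22} proposed a simple answer, now called the spectral dissipation-coherence trade-off (DCT) inequality.
It asserts that the entropy produced in one period is at least $4\pi^2$ times the number of coherent periods, where both the period and this number are read from the second largest eigenvalue of the transition rate matrix.
The inequality holds for limit cycles under weak noise~\cite{SF25,NI25,Kol26} and for linear Langevin systems~\cite{NKI26}.

The general statement is false.
Shiraishi~\cite{Shi26} constructed a three-layer model whose second largest eigenvalue tends to $-1\pm2i$ while its entropy production tends to zero.
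His paper also points to numerical violations found by others~\cite{blog26,Jas26}.
A valid bound therefore needs some input besides the eigenvalue.
Gu~\cite{Gu26} and Ma {\it et al}.~\cite{MZG26} use the uniformity of the eigenvector, in line with an earlier bound for observables~\cite{Shi23}.
Zheng~\cite{Zhe26} uses the fluctuation of a current built from the eigenvector (see also Ref.~\cite{RMS26}).
Kolchinsky {\it et al}.~\cite{KOI24} avoid eigenvectors by using the largest normalized activity of an edge, but their bound tends to zero even on a uniform ring as the discretization is refined.
These results do not say which property of a network decides how far the DCT inequality can fail.

In this Letter, we identify such a property and find the optimal dependence on it.
It is a single number $\beta\geq1$, which measures how rare a set of states can be while still holding the system for one coherence time.
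It involves neither eigenvectors nor stationary currents.
We prove that the minimal entropy production is the conjectured value divided by $\beta$, up to a factor that depends only on the coherent number and tends to one at high coherence.
The conclusion of Ref.~\cite{Shi26} is the limit $\beta\to\infty$ of this law.
At the other end, $\beta=1$, we obtain an asymptotic proof of the conjecture for all normal transition rate matrices, together with normal counterexamples to its exact form.

\para{Setting and trapping factor}
Consider an irreducible Markov jump process on finitely many states, with master equation $d\bm p/dt=R\bm p$ and stationary distribution $\bm p^{\rm ss}$.
The stationary flux from $x$ to $y$ is $F_{xy}:=R_{yx}\pss_x$.
A sum without indices always runs over ordered pairs $x\neq y$, and $\av g:=\sum_x\pss_xg_x$.
Under local detailed balance, the stationary entropy production rate is
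\begin{equation}
\sgm=\sum F_{xy}\ln\frac{F_{xy}}{F_{yx}} .
\end{equation}
We assume that every jump has a reverse jump, since otherwise $\sgm=\infty$.

For a nonreal eigenvalue $-\lR\pm i\lI$ of $R$, with $\lR,\lI>0$, define
\begin{equation}
q:=\frac{\lI}{\lR},\qquad \cN:=\frac{q}{2\pi},\qquad \Delta S:=\frac{2\pi\sgm}{\lI}.
\end{equation}
Here $\cN$ is the coherent number and $\Delta S$ is the entropy produced per period.
The second largest eigenvalue is the nonzero eigenvalue with the largest real part.
For this eigenvalue, Ref.~\cite{OSB22} conjectured that $q\geq1$ implies
\begin{equation}
\Delta S\geq4\pi^2\cN,\quad\text{that is,}\quad \sgm\geq\frac{\lI^2}{\lR}.
\label{OSB}
\end{equation}

The equilibrium counterpart of $R$ is the detailed-balance process with the same stationary distribution and with fluxes $(F_{xy}+F_{yx})/2$.
Both processes have the Dirichlet form
\begin{equation}
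\cE(g):=\frac12\sum F_{xy}(g_x-g_y)^2=-\av{g\,\RT g}
\end{equation}
on real functions $g$.
For a rate $\Gamma>0$, we define the {\em trapping factor}
\begin{equation}
\beta(\Gamma):=\max_{g\neq0}\frac{\av{g^2}-\cE(g)/\Gamma}{\av{|g|}^2}.
\label{beta}
\end{equation}
This quantity is known in probability theory as the best constant in Wang's super-Poincar\'e inequality~\cite{Wang00}.
To see its meaning, let $g$ be the indicator of a set with stationary weight $p$ and outgoing flux $p\Gamma_{\rm out}$.
Then
\begin{equation}
\beta(\Gamma)\geq\frac{1-\Gamma_{\rm out}/\Gamma}{p},
\label{set}
\end{equation}
so a rare set that is left slowly makes $\beta$ large.

A constant $g$ gives $\beta(\Gamma)\geq1$.
If $\gamma$ is the spectral gap of the equilibrium counterpart, then $\cE(g)\geq\gamma(\av{g^2}-\av g^2)$, and hence
\begin{equation}
\beta(\Gamma)=1\quad\text{for }\Gamma\leq\gamma .
\label{beta1}
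\end{equation}
We call $R$ normal if $\RT$ commutes with its adjoint for the inner product $\av{\bar g g'}$.
In that case the eigenvalues of the equilibrium counterpart are the real parts of those of $R$.
The second largest eigenvalue of a normal $R$ thus has $\lR=\gamma$ and $\beta(\lR)=1$.

\para{Optimal dissipation-coherence trade-off inequality}
We establish two results.

(I) {\em For every process as above and every nonreal eigenvalue,}
\begin{equation}
\sgm\geq\frac{c(q)}{\beta(\lR)}\,\frac{\lI^2}{\lR},
\label{main}
\end{equation}
{\em where, with $(\cdot)_+$ denoting the positive part,}
\begin{equation}
c(q):=\max\left\{\frac{\big(q-2\sqrt{\ln(q+3)}\big)_+^2}{q(q+2)},\ \frac{e^{-3-10/q^2}}{5}\right\}.
\label{cq}
\end{equation}
{\em The factor $c(q)$ can be dropped if the argument of $\beta$ is doubled:}
\begin{equation}
\sgm\geq\frac{1}{\beta(2\lR)}\,\frac{\lI^2}{\lR}.
\label{double}
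\end{equation}

(II) {\em For every $\lR,\lI>0$ and $b\geq1$, there is a sequence of processes with the following properties.
The numbers $-\lR\pm i\lI$ are simple eigenvalues, all other nonzero eigenvalues have real parts strictly below $-\lR$, the trapping factor satisfies $\beta(\lR)\leq b$, and}
\begin{equation}
\sgm\to\frac{1}{b+1/(9q)}\,\frac{\lI^2}{\lR}.
\label{attain}
\end{equation}
{\em For $b=1$, all these transition rate matrices are normal.}

Let $\sigma_{\min}$ be the infimum of $\sgm$ over all processes, of any finite size, with second largest eigenvalue $-\lR\pm i\lI$ and $\beta(\lR)\leq b$.
The two results give
\begin{equation}
\frac{c(q)}{b}\ \leq\ \frac{\sigma_{\min}}{\lI^2/\lR}\ \leq\ \frac{1}{b+1/(9q)} .
\label{twosided}
\end{equation}
Since $c(q)>0$, the minimal cost is of order $1/b$ at every fixed eigenvalue.
Since $c(q)\to1$ as $q\to\infty$, the minimal cost per period is asymptotically $4\pi^2\cN/b$, uniformly in $b$.
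More explicitly, $(q-\ell)_+^2\geq(q+2)(q-2\ell-2)$ for $\ell\geq0$, so \eref{main} implies
\begin{equation}
\Delta S\geq\frac{4\pi^2\cN-8\pi\sqrt{\ln(2\pi\cN+3)}-4\pi}{\beta(\lR)} .
\label{perperiod}
\end{equation}

\para{Deriving the bound with the doubled rate}
We begin with the tools common to both bounds in (I).
Stationarity means that, for every function $g$,
\begin{equation}
\sum F_{xy}(g_y-g_x)=0 .
\label{stat}
\end{equation}
For every real antisymmetric $U_{xy}=-U_{yx}$, we have
\begin{equation}
\Big(\sum F_{xy}U_{xy}\Big)^2\leq\frac{\sgm}{2}\sum F_{xy}U_{xy}^2 .
\label{TUR}
\end{equation}
This is the short-time thermodynamic uncertainty relation~\cite{SST16,Ots20}.
It follows from the Schwarz inequality over unordered pairs, together with $(F-F')\ln(F/F')\geq2(F-F')^2/(F+F')$.

Take $f\neq0$ with $\RT f=(-\lR+i\lI)f$.
Write $r_x:=|f_x|$ and $\bar f_xf_y=Y_{xy}+iX_{xy}$ with real $X$ and $Y$.
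Then $X$ is antisymmetric and $X_{xy}^2+Y_{xy}^2=r_x^2r_y^2$.
We multiply the eigenvalue equation at $x$ by $\pss_x\psi_x\bar f_x$, where $\psi$ is any real function, and sum over $x$.
The real and imaginary parts are
\begin{align}
\sum F_{xy}\psi_x(r_x^2-Y_{xy})&=\lR\av{\psi r^2},\label{re}\\
\sum F_{xy}\psi_xX_{xy}&=\lI\av{\psi r^2}.\label{im}
\end{align}

Setting $\psi=1$ in \eref{im} and $U=X$ in \eref{TUR} gives
\begin{equation}
\lI^2\av{r^2}^2\leq\frac{\sgm}{2}\sum F_{xy}X_{xy}^2 ,
\label{area}
\end{equation}
which is the estimate used in Refs.~\cite{RMS26,Zhe26}.
We remove the eigenvector from it by means of the identity
\begin{align}
&r_x^2(r_x^2-Y_{xy})+\tfrac14(r_y^4-r_x^4)\notag\\
&\quad=\tfrac12X_{xy}^2+\tfrac14(r_x^2-r_y^2)^2+\tfrac12(r_x^2-Y_{xy})^2 .
\end{align}
Multiply it by $F_{xy}$ and sum.
By \eref{re} with $\psi=r^2$ and \eref{stat}, the left-hand side becomes $\lR\av{r^4}$.
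Dropping the last square and using \eref{beta} with $g=r^2$, we find
\begin{align}
\tfrac12\sum F_{xy}X_{xy}^2&\leq\lR\av{r^4}-\tfrac12\cE(r^2)\notag\\
&\leq\lR\,\beta(2\lR)\av{r^2}^2 .
\end{align}
Together with \eref{area}, this proves \eref{double}.

\para{Deriving the main bound}
Equation~\eqref{beta1} gives no control of $\beta(2\lR)$, even for normal matrices.
To reach $\beta:=\beta(\lR)$, we need a finer argument.
Its central quantity is
\begin{equation}
W:=\sum F_{xy}(r_xr_y-Y_{xy}),
\end{equation}
which measures how much the phase of $f$ changes in jumps.
Each term is nonnegative.
Moreover $W>0$, because otherwise $X$ vanishes on every edge and \eref{im} gives $\lI=0$.
Equation~\eqref{area} also shows that $\sgm>0$.

For a parameter $s>0$, we smooth the modulus of $f$ as in the usual proof of Kato's inequality~\cite{Kato72}:
\begin{gather}
G:=\sqrt{r^2+s^2},\qquad g:=G-s,\notag\\
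\mu:=\av g,\qquad m:=\av{r^2/G}.
\end{gather}
Since $r^2=g(G+s)$, we have $m\geq\mu>0$.
Put $Z_{xy}:=G_xG_y-s^2-Y_{xy}$.
The Schwarz inequality $G_xG_y\geq r_xr_y+s^2$ gives
\begin{equation}
Z_{xy}\geq r_xr_y-Y_{xy}\geq0 .
\label{Zpos}
\end{equation}
Because $Z_{xy}=(r_x^2-Y_{xy})+G_x(G_y-G_x)$, \eref{re} becomes
\begin{align}
\sum F_{xy}\psi_xZ_{xy}={}&\lR\av{\psi r^2}\notag\\
&+\sum F_{xy}\psi_xG_x(G_y-G_x).
\label{Z}
\end{align}
We use this identity with three choices of $\psi$.

First, take $\psi=1$.
By \eref{stat}, the last sum in \eref{Z} equals $-\cE(G)=-\cE(g)$.
Using \eref{Zpos}, $r^2=g^2+2sg$, and \eref{beta}, we obtain
\begin{equation}
W\leq\lR\av{r^2}-\cE(g)\leq\lR(\beta\mu^2+2s\mu).
\label{Wup}
\end{equation}

Second, take $\psi=1/G$.
The last sum in \eref{Z} vanishes, so
\begin{equation}
\sum F_{xy}\frac{Z_{xy}}{G_x}=\lR m .
\label{Zm}
\end{equation}

For the third choice, fix another parameter $t>0$, and let $H$ be a function on $[s,\infty)$ with
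\begin{equation}
H'(v)=\ln\frac{v(s+t)}{s(v+t)},\qquad H''(v)=\frac{t}{v(v+t)} .
\end{equation}
Note that $0\leq H'\leq\ln(1+t/s)$.
We claim that
\begin{align}
&H(G_y)-H(G_x)-H'(G_x)(G_y-G_x)\notag\\
&\qquad\geq\frac{t}{t+G_x}\big(\sqrt{G_y}-\sqrt{G_x}\big)^2=:V_{xy}.
\label{Breg}
\end{align}
Indeed, the left-hand side is $\int_{G_x}^{G_y}(G_y-v)H''(v)dv$, and
\begin{equation}
H''(v)\geq\frac{t}{t+G_x}\,\frac{\min(v,G_x)}{v^2}.
\end{equation}
Let $G_+$ and $G_-$ be the larger and the smaller of $G_x$ and $G_y$.
For either order, the integral is then at least $t/(t+G_x)$ times $G_+-G_--G_-\ln(G_+/G_-)$.
The inequality $\ln\xi\leq2(\sqrt\xi-1)$ now gives \eref{Breg}.

Take $\psi=H'(G)/G\geq0$, so that the left-hand side of \eref{Z} is nonnegative.
By Eqs.~\eqref{stat} and \eqref{Breg}, the last sum in \eref{Z} is at most $-\sum F_{xy}V_{xy}$.
Therefore
\begin{equation}
\sum F_{xy}V_{xy}\leq\lR\av{H'(G)\,r^2/G}.
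\label{Vup}
\end{equation}

We next bound the frequency.
The quantity $U_{xy}:=X_{xy}/\sqrt{G_xG_y}$ is antisymmetric and satisfies
\begin{equation}
U_{xy}^2=\frac{r_x^2r_y^2-Y_{xy}^2}{G_xG_y}\leq2(r_xr_y-Y_{xy})\leq2Z_{xy}.
\label{Uup}
\end{equation}
Equation~\eqref{im} with $\psi=1/G$ can be written as
\begin{equation}
\lI m=\sum F_{xy}U_{xy}+\sum F_{xy}U_{xy}\frac{\sqrt{G_y}-\sqrt{G_x}}{\sqrt{G_x}} .
\end{equation}
The first sum is at most $\sqrt{\sgm W}$ by Eqs.~\eqref{TUR} and \eqref{Uup}.
By the Schwarz inequality, the square of the second sum is at most
\begin{equation}
\Big[\sum F_{xy}U_{xy}^2\Big(\frac1{G_x}+\frac1t\Big)\Big]\Big[\sum F_{xy}V_{xy}\Big].
\end{equation}
Inserting Eqs.~\eqref{Zm}, \eqref{Vup}, and \eqref{Uup}, we arrive at
\begin{align}
\lI m\leq{}&\sqrt{\sgm W}\notag\\
&+\sqrt{2\lR\Big(\lR m+\frac Wt\Big)\av{H'(G)\,r^2/G}} .
\label{master}
\end{align}
Equations~\eqref{Wup} and \eqref{master} hold for all $s,t>0$.
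The two entries of \eref{cq} come from two ways of using this freedom.

For the first entry, choose $s$ such that $qs=\beta\mu$.
This is possible because $\mu$ decreases continuously from $\av r>0$ to $0$ as $s$ runs from $0$ to $\infty$.
Choose $t=(q+2)s=\beta\mu(1+2/q)$.
Then \eref{Wup} reads $W\leq\lR\mu t$, and $\mu\leq m$ gives
\begin{equation}
W/t\leq\lR m,\qquad W\leq\lR\beta(1+2/q)m^2 .
\end{equation}
Since $H'\leq\ln(q+3)$, dividing \eref{master} by $m$ yields
\begin{equation}
\lI\leq\sqrt{\sgm\lR\beta(1+2/q)}+2\lR\sqrt{\ln(q+3)} .
\end{equation}
Solving for $\sgm$ gives \eref{main} with the first entry of \eref{cq}.

The first entry vanishes at small $q$, and there we use all values of $s$ at once.
As $t\to0$, we have $H'(G)/t\to g/(sG)$, so \eref{master} becomes
\begin{equation}
\lI m\leq\sqrt{\sgm W}+\sqrt{2\lR W\av{gr^2/G^2}/s}.
\label{t0}
\end{equation}
Define $E(s):=s\mu$ and $u:=s\av{g/G}/\mu\in[0,1]$.
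Then $m=(1+u)\mu$, and $\partial g/\partial s=-g/G$ gives $E'=(1-u)\mu$.
The Schwarz inequality $\av{g/G}^2\leq\mu\av{g/G^2}$ implies
\begin{equation}
\av{gr^2/G^2}=\mu-s^2\av{g/G^2}\leq(1-u^2)\mu ,
\end{equation}
which is at most $(1+u)^2E'$.
Multiplying \eref{t0} by $s/(1+u)$, we thus obtain
\begin{equation}
\lI E\leq s\sqrt{\sgm W}+\sqrt{2\lR WsE'} .
\label{Eineq}
\end{equation}
Note that $W$ does not depend on $s$.
In the variables
\begin{equation}
z:=s\sqrt{\frac{\lR}{\beta W}},\quad \Phi(z):=\frac{2\lR E}{W},\quad \zeta:=\sqrt{\frac{\beta\sgm}{\lR}},
\end{equation}
Eqs.~\eqref{Wup} and \eqref{Eineq} take the form
\begin{equation}
1\leq\Phi+\frac{\Phi^2}{4z^2},\qquad \frac q2\Phi\leq\zeta z+\sqrt{z\frac{d\Phi}{dz}} .
\label{ODE}
\end{equation}

The first inequality forces $\Phi\geq4/5$ for $z\geq z_0:=2/\sqrt5$.
Put $z_1:=2q/(5\zeta)$, and suppose that $z_1>z_0$.
On $[z_0,z_1]$, the second inequality gives
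\begin{equation}
\frac{1}{\Phi^2}\frac{d\Phi}{dz}\geq\frac{q^2}{4z}\Big(1-\frac z{z_1}\Big)^2 .
\end{equation}
The integral of the left-hand side over this interval is at most $1/\Phi(z_0)\leq5/4$.
That of the right-hand side is at least $(q^2/4)[\ln(z_1/z_0)-3/2]$.
Hence
\begin{equation}
\frac{q}{\sqrt5\,\zeta}=\frac{z_1}{z_0}\leq e^{3/2+5/q^2},
\end{equation}
which is trivially true also when $z_1\leq z_0$.
Squaring gives \eref{main} with the second entry of \eref{cq}.
This completes the proof of (I).

\para{Model construction}
We turn to (II).
Rescaling time leaves $q$ and $\beta(\lR)$ unchanged, so we set $\lR=1$ and $\lI=q$.
We take two ideas from Ref.~\cite{Shi26}.
One is to place the oscillation in a rarely occupied driven layer, which is credited there to Ref.~\cite{blog26}.
The other is to push a competing real eigenvalue to the left by a weak circulation among three layers.
Our new ingredient is a coupling between layers that also advances the phase.
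It is tuned so that the eigenvalue is exact and all nonzero Fourier blocks are normal.

There are three layers, A, B, and C, each with sites $n\in\mathbb Z_L$, where $L\geq4$.
Let $\theta:=2\pi/L$.
We label B and C by $\tau=+1$ and $\tau=-1$.
With the kernel
\begin{equation}
K_n:=1+\tfrac23(\cos n\theta+\sin n\theta),
\end{equation}
the transition rates between distinct states are
\begin{align}
(n,\A)\to(n\pm1,\A)&:\ \ w_\pm,\notag\\
(n,\A)\to(n',\tau)&:\ \ \frac{a(1-p)}{2L}(K_{n'-n}+\ep\tau),\notag\\
(n,\tau)\to(n',\A)&:\ \ \frac{ap}{L}(K_{n'-n}-\ep\tau),\notag\\
(n,\tau)\to(n',-\tau)&:\ \ (h+ap\ep\tau)/L,\notag\\
(n,\tau)\to(n',\tau)&:\ \ h'/L,
\label{rates}
\end{align}
where $n'$ is arbitrary and
\begin{equation}
w_\pm:=\frac{D}{2(1-\cos\theta)}\pm\frac{\Omega}{2\sin\theta}.
\end{equation}
The constants are fixed by $q$, $b$, and a small number $0<p<1/2$:
\begin{align}
\delta&:=\frac{(b-1)p}{1-p}, & a&:=1-\delta+p^2,\notag\\
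\ep&:=\frac{2\delta}{a\sqrt p}, & \eta&:=\frac a3\sqrt{p(1-p)},\notag\\
h&:=\frac{a(1-p)}2+2\delta, & h'&:=1+q-ap-h,\notag\\
\Omega&:=q-\frac{\eta^2}{q}, & D&:=1-a(1-p)+\frac{\eta^2}{q}.
\end{align}
As $p\to0$ with $q$ and $b$ fixed, we have $a\to1$, $\ep\to0$, $h\to1/2$, $h'\to q+1/2$, and
\begin{equation}
\Omega\to q,\qquad \frac Dp\to b+\frac1{9q}.
\label{limits}
\end{equation}
Since $|K_n-1|\leq2\sqrt2/3$, the numbers $K_n\pm\ep$ lie in $[1/40,2]$ once $\ep\leq1/40$.
All rates in \eref{rates} are therefore positive if we first take $p$ small and then take $L$ so large that $\Omega\tan(\theta/2)<D$.

By shift invariance, the stationary distribution is uniform within each layer.
The layer weights are $p$, $(1-p)/2$, and $(1-p)/2$.
Indeed, with these weights the inflow and the outflow both equal $ap(1-p)$ for layer A, and both equal $(1-p)(ap+h)/2$ for each of the other layers.

\para{Evaluating the eigenvalues and the trapping factor}
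We block-diagonalize $\RT$ by the wave number $k=0,\ldots,L-1$, using a basis that is orthonormal for $\av{\bar gg'}$.
Let $\chi$ be the indicator of layer A, and regard $\tau$ as a function that vanishes on A.

For $k=0$, the basis consists of the constant function, which has eigenvalue zero, and
\begin{equation}
\phi_1:=\frac{\chi-p}{\sqrt{p(1-p)}},\qquad \phi_2:=\frac{\tau}{\sqrt{1-p}} .
\end{equation}
The rates give
\begin{align}
\RT\chi&=-a(\chi-p)-ap\ep\tau,\notag\\
\RT\tau&=a\ep(\chi-p)-(ap+2h)\tau .
\end{align}
The block on $\phi_1,\phi_2$ is thus
\begin{equation}
\begin{pmatrix}-a&2\delta\\-2\delta&-a-4\delta\end{pmatrix},
\label{k0}
\end{equation}
and it has the double eigenvalue $-a-2\delta=-1-\delta-p^2<-1$.

For $k\neq0$, we multiply $\chi/\sqrt p$, $(1-\chi)/\sqrt{1-p}$, and $\phi_2$ by $e^{ikn\theta}$.
The terms of \eref{rates} that do not depend on $n'$ then contribute only through the exit rates.
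The third function is an eigenfunction with eigenvalue $-(ap+h+h')=-1-q$.
The block on the first two functions is
\begin{equation}
M_k=\begin{pmatrix}-a(1-p)-DC_k+i\Omega S_k&3\eta\hat K_k\\3\eta\hat K_k&-1-q\end{pmatrix},
\end{equation}
where $C_k:=(1-\cos k\theta)/(1-\cos\theta)$, $S_k:=\sin k\theta/\sin\theta$, and $\hat K_k:=L^{-1}\sum_nK_ne^{ikn\theta}$.

For $2\leq k\leq L-2$, we have $\hat K_k=0$ and $C_k\geq1$.
Hence $M_k$ is diagonal, and the real part of its first entry is at most $-a(1-p)-D=-1-\eta^2/q<-1$.
For $k=1$, we have $\hat K_1=(1+i)/3$, and our choice of $D$ and $\Omega$ gives
\begin{equation}
M_1=(-1+iq)I-(1+i)\begin{pmatrix}\eta^2/q&-\eta\\-\eta&q\end{pmatrix}.
\label{k1}
\end{equation}
The last matrix is real symmetric, with eigenvalues $0$ and $q+\eta^2/q$.
Thus $M_1$ is normal.
One of its eigenvalues is exactly $-1+iq$, with eigenvector $(q,\eta)$, and the other has real part below $-1$.
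The block $M_{L-1}$ is the complex conjugate of $M_1$.

This proves the spectral claims in (II).
For $b=1$, we have $\delta=0$, so the block \eqref{k0} is normal as well, and hence so is $R$.

The same decomposition bounds the trapping factor.
Every block with $k\neq0$ is normal with real parts at most $-1$, so its Hermitian part is at most $-I$.
The Hermitian part of the block \eqref{k0} is diagonal, with entries $-a\leq-1+\delta$ and $-a-4\delta\leq-1$.
For every real $g$, it follows that
\begin{align}
\av{g^2}-\cE(g)&\leq\av g^2+\delta\av{\phi_1g}^2\notag\\
&\leq\Big(1+\delta\,\frac{1-p}{p}\Big)\av{|g|}^2=b\av{|g|}^2 ,
\end{align}
where we used $\max\phi_1^2=(1-p)/p$.
Therefore $\beta(1)\leq b$.

\para{Evaluating the stationary entropy production}
Jumps within layer A contribute
\begin{align}
\sigma_\A&=p(w_+-w_-)\ln\frac{w_+}{w_-}\notag\\
&=\frac{2p\Omega}{\sin\theta}\,{\rm artanh}\Big(\frac\Omega D\tan\frac\theta2\Big),
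\end{align}
which tends to $p\Omega^2/D$ as $L\to\infty$ at fixed $p$.

The remaining contributions are $O(p)$, uniformly in $L$.
Jumps between A and the other layers carry total flux $2ap(1-p)$, and the ratio of opposite fluxes on each such edge is at most $80$.
They contribute at most $2ap\ln80$.
Jumps between B and C contribute
\begin{equation}
ap(1-p)\ep\ln\frac{h+ap\ep}{h-ap\ep},
\end{equation}
and jumps within B or within C contribute nothing.

Now let $p\to0$, choosing $L$ for each $p$ so large that $|\sigma_\A-p\Omega^2/D|\leq p$.
By \eref{limits}, $\sgm$ tends to $q^2/[b+1/(9q)]$.
This is \eref{attain}, and the proof of (II) is complete.

\para{Ideas behind the bound and the construction}
A simple picture explains why $\beta$ is the right correction.
Suppose that a mode lives on a ring of stationary weight $p$, which is left at rate $\Gamma_{\rm out}$.
Its decay rate is $\lR=\Gamma_{\rm out}+D$, where $D$ is the phase diffusion rate, and driving the ring costs about $p\lI^2/D$.
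Making the ring rare saves a factor $p$.
However, if escape takes up almost all of $\lR$, then $D$ must be small, and the saving is lost.
Relative to $\lI^2/\lR$, the net gain is $(1-\Gamma_{\rm out}/\lR)/p$, which is the right-hand side of \eref{set}.
Result (I) says that at high coherence no network can gain appreciably more than $\beta(\lR)$, however its mode is spread over the states.

The extra term $1/(9q)$ has a different origin.
Through the kernel $K$, layer A induces a weak oscillation in layers B and C, and particles returning to A bring part of it back.
This feedback allows an additional phase diffusion $\eta^2/q\simeq p/(9q)$ at the same eigenvalue.
It leaves the $k=0$ block untouched, and so it does not raise the trapping factor.

\para{Implications of this result}
Equation~\eqref{twosided} turns the negative result of Ref.~\cite{Shi26} into a quantitative one.
Letting $b\to\infty$ makes the entropy production vanish at a fixed eigenvalue.
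Conversely, $\beta(\lR)$ must diverge at least as fast as $1/\sgm$ in every such family.
The model of Ref.~\cite{Shi26} illustrates this.
In terms of its small parameter $\epsilon$, the driven layer has weight $O(\epsilon^2)$ and escape rate $1-\epsilon$, while $\lR=1+O(\epsilon^2)$.
Equation~\eqref{set} shows that its trapping factor is at least of order $1/\epsilon$, in accord with its entropy production of order $\epsilon$.

Reference~\cite{Shi26} also asks for classes of processes in which the original inequality survives.
Consider the processes with $\lR=\gamma$, for which the driving does not enlarge the spectral gap.
This class contains all normal matrices, and it puts no restriction on the topology, the size, or the noise strength.
For the whole class, \eref{perperiod} gives
\begin{equation}
\Delta S\geq4\pi^2\cN-O(\sqrt{\ln\cN})\qquad(\cN\to\infty)
\label{normal}
\end{equation}
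with an absolute implied constant.
The conjectured coefficient $4\pi^2$ is therefore correct in this class.
A correction is nevertheless needed.
By (II) with $b=1$, normal matrices approach
\begin{equation}
\Delta S=4\pi^2\cN-\frac{2\pi q}{9q+1},
\label{deficit}
\end{equation}
which violates \eref{OSB} at every coherent number.
Non-normality is thus necessary for a vanishing cost at a fixed second largest eigenvalue, but not for a violation.

The bounds based on eigenvector uniformity or edge activity cannot yield \eref{normal}.
Gu's bound~\cite{Gu26} multiplies $\lI^2/\lR$ by $\av{r^2}/\max r^2$.
In our model this factor is at most $p(1+\eta^2/q^2)$, by the eigenvector of \eref{k1}.
The refinement of Ref.~\cite{MZG26} has the same limit here as $L\to\infty$.
The bound $\sgm\geq4\lI^2/\kappa$ of Ref.~\cite{KOI24} involves $\kappa=\max_{x\neq y}(F_{xy}+F_{yx})/(2\pss_x\pss_y)$, which diverges with $L$.
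All three bounds tend to zero when $L\to\infty$ and then $p\to0$, whereas \eref{main} stays within a factor $c(q)$ of the limiting entropy production.

Standard estimates of $\beta$~\cite{Wang00,GMT06} give further forms of the trade-off, and we derive two of them.
For a nonempty set of states $T$, let $\Lambda(T)$ be the minimum of $\cE(g)/\av{g^2}$ over nonzero $g$ vanishing outside $T$.
This is the slowest rate at which the equilibrium counterpart escapes from $T$.
Let $\nu=\nu(\Gamma)$ be the smallest stationary weight of a set with $\Lambda(T)<\Gamma$.
Since $\cE(|g|)\leq\cE(g)$, it suffices in \eref{beta} to take $g\geq0$ with $\av g=1$.
The set $\{g>1/\nu\}$ then has weight below $\nu$, so
\begin{align}
\cE(g)\geq\cE\big((g-1/\nu)_+\big)&\geq\Gamma\av{(g-1/\nu)_+^2}\notag\\
&\geq\Gamma(\av{g^2}-2/\nu).
\end{align}
Hence $\beta(\Gamma)\leq2/\nu(\Gamma)$, and \eref{double} gives
\begin{equation}
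\Delta S\geq2\pi^2\,\nu(2\lR)\,\cN .
\end{equation}
A violation of \eref{OSB} by a factor $J$ therefore requires a set of weight at most $2/J$ with escape rate below $2\lR$.
In this sense, the rare layer of Refs.~\cite{Shi26,blog26} has a counterpart in every strong counterexample.

Next, suppose that the log-Sobolev inequality $\rho\av{g^2\ln g^2}\leq2\cE(g)$ holds for all $g$ with $\av{g^2}=1$, where $\rho>0$.
Jensen's inequality gives $\av{g^2\ln g^2}\geq\ell$, with $\ell:=-2\ln\av{|g|}$.
Thus
\begin{equation}
\beta(\Gamma)\leq\max_\ell e^\ell\Big(1-\frac{\rho\ell}{2\Gamma}\Big)=\frac{\rho}{2\Gamma}e^{2\Gamma/\rho-1},
\end{equation}
and \eref{main} yields
\begin{equation}
\sgm\geq2c(q)\,\frac{\lI^2}{\rho}\,e^{1-2\lR/\rho}.
\end{equation}
This bound has no explicit dependence on the number of states.
It remains useful for a many-body system whose equilibrium counterpart has a log-Sobolev constant that is uniform in the system size.

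\para{Discussion}
We have determined the minimal stationary entropy production for a given second largest eigenvalue and a given bound on the trapping factor.
The answer is asymptotically exact at high coherence, and it has the exact order in the trapping factor at every coherence.
It contains both the conjectured value $4\pi^2\cN$ and the vanishing cost of Ref.~\cite{Shi26} as limiting cases.

Two quantitative questions remain open.
For normal matrices, the largest possible deficit $4\pi^2\cN-\Delta S$ is at least of order one by \eref{deficit}, and at most of order $\sqrt{\ln\cN}$ by \eref{normal}.
We do not know whether it is bounded.
In addition, our $c(q)$ is very small for $q$ of order one, and we do not claim that it is optimal there.
In that range \eref{double} will often be the more practical bound.

Our proofs concern finite jump processes.
Since none of the constants in (I) depends on the number of states, it is natural to seek the same trade-off for nonlinear Langevin systems at finite noise, where super-Poincar\'e inequalities are a well-developed tool.

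\begin{thebibliography}{99}

\bibitem{Sei12} U. Seifert, Stochastic thermodynamics, fluctuation theorems and molecular machines. Rep. Prog. Phys. {\bf 75}, 126001 (2012).

\bibitem{Shibook} N. Shiraishi, {\it An Introduction to Stochastic Thermodynamics}. Springer (2023).

\bibitem{BS15} A. C. Barato and U. Seifert, Thermodynamic uncertainty relation for biomolecular processes. Phys. Rev. Lett. {\bf 114}, 158101 (2015).

\bibitem{Ging16} T. R. Gingrich, J. M. Horowitz, N. Perunov, and J. L. England, Dissipation bounds all steady-state current fluctuations. Phys. Rev. Lett. {\bf 116}, 120601 (2016).

\bibitem{SST16} N. Shiraishi, K. Saito, and H. Tasaki, Universal trade-off relation between power and efficiency for heat engines. Phys. Rev. Lett. {\bf 117}, 190601 (2016).

\bibitem{SFS18} N. Shiraishi, K. Funo, and K. Saito, Speed limit for classical stochastic processes. Phys. Rev. Lett. {\bf 121}, 070601 (2018).

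\bibitem{Cao15} Y. Cao, H. Wang, Q. Ouyang, and Y. Tu, The free-energy cost of accurate biochemical oscillations. Nat. Phys. {\bf 11}, 772 (2015).

\bibitem{BS17} A. C. Barato and U. Seifert, Coherence of biochemical oscillations is bounded by driving force and network topology. Phys. Rev. E {\bf 95}, 062409 (2017).

\bibitem{OSB22} L. Oberreiter, U. Seifert, and A. C. Barato, Universal minimal cost of coherent biochemical oscillations. Phys. Rev. E {\bf 106}, 014106 (2022).

\bibitem{SF25} D. Santolin and G. Falasco, Dissipation bounds the coherence of stochastic limit cycles. Phys. Rev. Lett. {\bf 135}, 057101 (2025).

\bibitem{NI25} R. Nagayama and S. Ito, Duality between dissipation-coherence trade-off and thermodynamic speed limit based on thermodynamic uncertainty relation for stochastic limit cycles. arXiv:2509.06421.

\bibitem{Kol26} A. Kolchinsky, Elementary derivation of the dissipation-coherence bound for stochastic oscillators. Phys. Rev. E {\bf 114}, L012104 (2026).

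\bibitem{NKI26} R. Nagayama, A. Kolchinsky, and S. Ito, Oscillatory-nonnormal decomposition of dissipation in Ornstein-Uhlenbeck processes. arXiv:2606.07263.

\bibitem{Shi26} N. Shiraishi, Second largest eigenvalue does not bound stationary entropy production. arXiv:2609.34352.

\bibitem{blog26} Blog post (2026), \url{https://chillphysicsenjoyer.substack.com/p/oberreiter-seifert-and-baratos-conjecture}, as cited in Ref.~\cite{Shi26}.

\bibitem{Jas26} K. S. Jason, Current-weighted localization and dynamic spectral spacing in a certified counterexample to the dissipation-coherence conjecture. Zenodo record 21461547 (2026), as cited in Ref.~\cite{Shi26}.

\bibitem{Gu26} J. Gu, Dissipation-coherence tradeoff for stochastic oscillations. Phys. Rev. E {\bf 113}, 064130 (2026).

\bibitem{MZG26} H. Ma, W. Zhang, and J. Gu, Inferring entropy production from correlation asymmetry. arXiv:2611.38858.

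\bibitem{Shi23} N. Shiraishi, Entropy production limits all fluctuation oscillations. Phys. Rev. E {\bf 108}, L042103 (2023).

\bibitem{Zhe26} C. Zheng, Spectral-current bounds on dissipation in stochastic oscillations. arXiv:2612.03519.

\bibitem{RMS26} P. Raux, A. M. Maier, and U. Seifert, Lower bounds on entropy production from dynamical correlation functions. arXiv:2608.03619.

\bibitem{KOI24} A. Kolchinsky, N. Ohga, and S. Ito, Thermodynamic bound on spectral perturbations, with applications to oscillations and relaxation dynamics. Phys. Rev. Research {\bf 6}, 013082 (2024).

\bibitem{Wang00} F.-Y. Wang, Functional inequalities for empty essential spectrum. J. Funct. Anal. {\bf 170}, 219 (2000).

\bibitem{Ots20} S. Otsubo, S. Ito, A. Dechant, and T. Sagawa, Estimating entropy production by machine learning of short-time fluctuating currents. Phys. Rev. E {\bf 101}, 062106 (2020).

\bibitem{Kato72} T. Kato, Schr\"odinger operators with singular potentials. Israel J. Math. {\bf 13}, 135 (1972).

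\bibitem{GMT06} S. Goel, R. Montenegro, and P. Tetali, Mixing time bounds via the spectral profile. Electron. J. Probab. {\bf 11}, 1 (2006).

\end{thebibliography}

\end{document}
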